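\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{theo*}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\ct}{{\mathcal T}}
\newcommand{\cg}{{\mathcal G}}
\newcommand{\bm}{{\mathbf m}}
\newcommand{\bt}{{\mathbf t}}
\newcommand{\Anc}{\mathrm{Anc}}
\newcommand{\Hm}{H_{\max}}

\begin{document}

\title{The cut-tree of a random tree with prescribed degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We cut a finite tree at its vertices, reconnecting one random child after each cut. If the tree is uniform given its degree sequence, then the genealogical tree of the fragments has exactly the same distribution as the tree itself. This covers every conditioned Galton-Watson tree, at every size. We deduce that for any critical offspring distribution with infinite variance, the number of cuts at vertices needed to remove the root can be coupled with the height of a random leaf so that their ratio tends to $1$. Thus the conjecture of Abraham and Delmas holds with no assumption on the tail. We also prove that vertex cut-trees inherit the scaling limit of the trees being cut, such as a general L\'evy tree, in the Gromov-Hausdorff-Prokhorov sense.
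\end{abstract}

\maketitle

\section{Introduction}

A Galton-Watson tree conditioned on its size is uniformly distributed once its degree sequence is known. Uniform trees with prescribed degrees therefore form a common discrete model for Aldous's continuum random tree (CRT), the L\'evy trees \cite{dlg} and the inhomogeneous CRTs, see \cite{br}. Each of these continuum trees carries a natural Poissonian pruning, and this pruning has a remarkable property: counting the cuts produces a new copy of the tree. For the Brownian CRT, this is due to Addario-Berry, Broutin and Holmgren \cite{abh} along one branch, and to Bertoin and Miermont \cite{bm} for the whole genealogy of the fragments, called the cut-tree. Abraham and Delmas \cite{ad13} proved the one-branch identity for general L\'evy trees by computing Laplace transforms. The cut-tree identity was obtained by Dieuleveut \cite{di} for stable trees, using Miermont's fragmentation at nodes \cite{mi}, and by Broutin and Wang \cite{bw} for inhomogeneous CRTs.

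These results grew out of a discrete question of Meir and Moon \cite{mm}, who asked for the number of random cuts that destroy a random tree. Janson \cite{j06} answered it for cuts at edges in Galton-Watson trees with finite variance. For infinite variance, Abraham and Delmas proposed to prune at vertices. One chooses a vertex with probability proportional to its number of children, deletes its descendants, and repeats until the root is chosen. Let $\tilde X_n$ be the number of steps for a critical Galton-Watson tree with $n$ vertices. It is conjectured in \cite{ad13} that, in the domain of attraction of a stable law, the rescaled $\tilde X_n$ converges to the height of a random leaf of the stable tree.

The known results rely on special features of the offspring distribution. In \cite{ad15}, one distribution is treated for each stable index, with a vertex having $d$ children cut at rate $d-1$. Dieuleveut \cite{di} proved Gromov-Prokhorov convergence of the cut-tree for finite variance, and for index $\alpha\in(1,2)$ under an additional local condition on the tail. She left open the convergence in the Gromov-Hausdorff-Prokhorov sense. He and Winkel \cite{hw} obtained it for a variant conditioned on the number of leaves. Exact identities for finite trees are known for Cayley trees \cite{abh} and their weighted version, the $\mathbf p$-trees \cite{bw}.

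\medskip
We show here that an exact identity holds for every degree sequence, after a small change in the way of cutting. Pick a uniform edge, going from a vertex $v$ to a child $c$. Remove $v$, and attach $c$, with its descendants, at the place that $v$ occupied. The other children of $v$ become the roots of separate fragments. We call this operation a \emph{splice}. It turns the tree into as many fragments as $v$ had children. Iterating in each fragment, and recording the removed vertices, gives a genealogical tree $C$.

\begin{theo*}
If $T$ is uniform among the plane trees with a given degree sequence, then so is $C$.
\end{theo*}

The proof is a short bijection, see Theorem \ref{theo:exact}. Following the fragment of a single leaf gives the finite counterpart of the regrafting theorem of \cite{ad13}, and letting the degrees grow gives back the identity for $\mathbf p$-trees.

The ordinary vertex cut-tree $K$, in which nothing is reconnected, can be built from the same randomness. Every ancestor of a vertex in $K$ is then an ancestor of that vertex in $C$, and the bijection tells us where the two procedures disagree. This leads to non-asymptotic bounds for all degree sequences (Theorem \ref{theo:bound}), and to the following strong form of the conjecture.

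\begin{theo*}
Consider any critical offspring distribution with infinite variance, and let $H_n$ be the height of a uniform leaf of the Galton-Watson tree with $n$ vertices. There is a coupling such that $\tilde X_n\le H_n$ and $\tilde X_n/H_n\to1$ in probability.
\end{theo*}

No domain of attraction is assumed, and the trees need not have a scaling limit. For instance, in the Cauchy case $\P(\xi=k)\sim b/(k\log k)^2$, we find that $b\tilde X_n/\log n$ converges to the density $y\mathrm e^{-y}$. For stable index $\alpha<3/2$, the heights of a uniform vertex in $K$ and in $C$ differ by a quantity with bounded mean.

When there is a scaling limit, it passes to the cut-tree. Let $K'$ be the vertex cut-tree for the rates $d-1$, and let $N$ be the number of edges. A precise form of the next statement is Theorem \ref{theo:limit}.

\begin{theo*}
Suppose that the trees $T_n$ are uniform given their degrees and that $T_n/a_n$ converges to a real tree $\ct$, in the Gromov-Prokhorov or in the Gromov-Hausdorff-Prokhorov sense. If $a_n=o(\sqrt N)$, then $K_n/a_n$ converges to $\ct$ in the same sense. If no vertex has exactly one child, then $K'_n$, explicitly rescaled, does so without this condition on $a_n$.
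\end{theo*}

The limit may be a general L\'evy tree or an inhomogeneous CRT, and its law plays no role in the proof. Dieuleveut's question is settled along the way, see Corollary \ref{cor:ghp}. We do not treat cuts at edges. Nor do we identify the limit of $K_n$ when $a_n$ is of order $\sqrt N$, apart from Galton-Watson trees with finite variance.

Section \ref{sec:trees} introduces the trees and the cutting procedures. Section \ref{sec:result} contains the precise statements, and Section \ref{sec:proof} their proofs.

\section{Trees with prescribed degrees and the trees obtained by cutting}
\label{sec:trees}

\subsection{Notations}

A \emph{profile} is a finite set $V$ with non-negative integers $(d_v,v\in V)$ such that:
\[
N:=\sum_{v\in V}d_v=|V|-1.
\]
The vertex $v$ is a leaf if $d_v=0$, and is internal otherwise. The $N$ pairs $(v,j)$ with $1\le j\le d_v$ are the \emph{slots}. Let $\T(V)$ be the set of rooted plane trees with vertex set $V$ in which each $v$ has $d_v$ children. The $j$-th child of $v$ occupies the slot $(v,j)$. The vertex set of a sub-tree is again a profile. In all statements we assume $N\ge1$; one-vertex profiles only occur as fragments.

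For a rooted tree $\bt$, we write $d_\bt$ for the graph distance, $\Anc_\bt(x)$ for the set of strict ancestors of $x$, $h_\bt(x)=|\Anc_\bt(x)|$, and $\Hm(\bt)=\max_xh_\bt(x)$. The sub-tree formed by $w$ and its descendants is $\bt_w$, and $N_w(\bt)$ is its number of edges. The letter $c_0$ denotes universal constants, which may vary from line to line.

\subsection{Uniform trees}
\label{sec:unif}

Let $T$ be uniform on $\T(V)$. By the cycle lemma, closing the depth-first order into a cycle is a bijection from $\T(V)$ onto the cyclic orders of $V$. Each sub-tree $T_w$ is thus an arc of a uniform cyclic order.

Attach a new leaf $*$ to the root and forget the plane order. The result $T^*$ is uniform among the labelled trees on $V\cup\{*\}$ in which each $v$ has $d_v+1$ neighbours and $*$ has one, since each such tree has $\prod_vd_v!$ preimages.

\begin{lem}\label{lem:swap}
Let $x,y\in V$ and let $u$ be a leaf. Then $d_T(x,y)$ is stochastically smaller than $h_T(x)+1$, and $h_T(x)$ is stochastically smaller than $h_T(u)$.
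\end{lem}

\begin{proof}
Let $o,z$ be vertices of $T^*$ and let $\ell\ne o$ be a leaf of $T^*$. Root $T^*$ at $o$. If $z$ is on the path from $o$ to $\ell$, then $d(o,z)\le d(o,\ell)$. On the set of the other trees, exchanging $\ell$ with the sub-tree above $z$ is an involution which exchanges these two distances. So $d(o,z)$ is stochastically smaller than $d(o,\ell)$. Take $(o,z,\ell)=(x,y,*)$ and then $(*,x,u)$.
\end{proof}

The law of $h_T(u)$ does not depend on the leaf $u$. We set:
\[
\eta=\eta(V)=\E[h_T(u)]\quad\text{and}\quad s(V)^2=\sum_{v\in V}(d_v-1)_+^2 .
\]
We use the following consequence of the Foata-Fuchs bijection, see \cite{ff}. List the slots in uniform order. Then $h_T(u)$ is distributed as the largest $k$ such that the first $k$ slots belong to distinct vertices. The continuous embedding below is the usual one for such birthday problems, see \cite{cp}.

\begin{lem}\label{lem:leaf}
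Let $H=h_T(u)$ and let $k\ge1$ be an integer.
\begin{enumerate}
\item[(i)] We have $\E[H^3]\le c_0\eta^3$, $\P(H<k)\le k/\eta$ and $\P(H<k)\le k^2\max_vd_v/N$.
\item[(ii)] There is a random variable $R$ such that, given $H$, $(N+1)R$ has mean $H+1$ and variance at most $H+1$, and:
\begin{equation}\label{eq:Q}
\P(R>p)=Q(p):=\prod_{v\in V}(1-p)^{d_v-1}\bigl(1+(d_v-1)p\bigr),\qquad 0\le p<1.
\end{equation}
\item[(iii)] We have $\eta\le\min\bigl(N,4(N+1)/s(V)\bigr)$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $q_k:=\P(H\ge k)=e_k/\binom Nk$, where $e_k$ is the $k$-th elementary symmetric function of the $d_v$. At most $N$ of these are non-zero, so Newton's inequalities show that $(q_k)$ is log-concave. As $q_0=1$, we get $q_{jk}\le q_k^j$. For $k=\lceil2\eta\rceil\le3\eta$ we have $q_k\le1/2$, which gives the third moment. For any $k$ we get $\eta\le k/(1-q_k)$. The last bound in (i) is a union bound over the pairs among the first $k$ slots.

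Order the slots by independent uniform labels in $[0,1]$. Let $R$ be the $(H+1)$-th smallest label, with $R=1$ if $H=N$. The order statistics are independent of $H$, which gives the conditional moments. Moreover $R>p$ if and only if each vertex has at most one label in $[0,p]$. This proves (ii).

Since $(1+y)\mathrm e^{-y}\le(1+y^2/6)^{-1}$ for $y\ge0$, we have $Q(p)\le(1+p^2s(V)^2/6)^{-1}$. Then (iii) follows from $\eta+1=(N+1)\int_0^1Q(p)\,dp$.
\end{proof}

\subsection{Pruning at vertices}

Give the slots independent exponential clocks of rate $1$, independent of $T$. Let $E_v$ be the smallest clock among the slots of $v$, with $E_v=+\infty$ for a leaf. It has rate $d_v$.

The \emph{vertex cut-tree} $K$ is the following rooted tree on $V$. Its root is the vertex $v$ with smallest clock, and the sub-trees above its root are the vertex cut-trees of the components of $T\setminus\{v\}$. In other words:
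\begin{equation}\label{eq:record}
\Anc_K(x)=\{v\ne x:\ E_v\text{ is the smallest clock on the path from $v$ to $x$ in $T$}\}.
\end{equation}
Restricted to the internal vertices, $K$ is the tree of internal nodes of the cut-tree of \cite{di}. The two trees differ only by pendant edges, and have the same scaling limits.

The number $\tilde X$ of cuts needed to remove the root is the number of internal vertices $v$ whose clock is the smallest on the path from $v$ to $*$. The law of $T^*$ is unchanged when the labels of $*$ and of a leaf $u$ are exchanged. Hence:
\begin{equation}\label{eq:root}
\tilde X\overset{(d)}{=}h_K(u).
\end{equation}

When no $d_v$ equals $1$, we define $K'$ in the same way as $K$, from independent clocks $E'_v$ of rate $d_v-1$ on the internal vertices. The sum of these rates is $L-1$, where $L$ is the number of leaves.

\subsection{Splicing procedure}

Let $\bt\in\T(V)$, let $(v,j)$ be a slot, and let $c$ be the child which occupies it. The \emph{splice} at $(v,j)$ produces the fragments $(\bt^1,\ldots,\bt^{d_v})$ defined as follows.
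\begin{itemize}
\item For $i\ne j$, $\bt^i$ is the sub-tree rooted at the $i$-th child of $v$.
\item The tree $\bt^j$ is obtained from $\bt$ by replacing $\bt_v$ with $\bt_c$.
\end{itemize}
All the vertices other than $v$ keep their slots. We call $c$ the \emph{scar} of the splice. The only edge which may be new is the one joining $c$ to its parent in $\bt^j$.

We define $C\in\T(V)$ recursively, a one-vertex tree being left unchanged. Splice $T$ at the slot $(v,j)$ with smallest clock. The root of $C$ is $v$, and the $i$-th sub-tree above it is obtained by applying the construction to the $i$-th fragment, with the same clocks. Thus each internal vertex $v$ is removed at time $E_v$, from a fragment whose vertex set is that of $C_v$. We denote its scar by $c_v$.

For a leaf $u$, let $T^u\in\T(V)$ be the tree obtained when the recursion is continued only in the fragment containing $u$. The vertices successively removed from this fragment form the branch from the root of $T^u$ to $u$. The discarded fragments are regrafted, unchanged, along this branch.

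\subsection{Convergence of measured trees}
\label{sec:conv}

Let $\bm=N^{-1}\sum_vd_v\delta_v$. For a rooted tree $\bt$ on $V$, we write $\bt/a$ for the pointed space $(V,d_\bt/a)$ endowed with $\bm$. If $\bt\in\T(V)$, then $\bm$ is the law of the parent of a uniform non-root vertex, so using the uniform measure instead gives the same scaling limits. On $K$, it corresponds to the measure used in \cite{di}. Given the profile, $X,X_1,X_2,\ldots$ denote independent vertices with law $\bm$, independent of the tree and of the clocks.

Convergence in distribution for the Gromov-Prokhorov (GP) topology amounts to convergence of the matrix of distances between the root and $X_1,\ldots,X_k$, for each $k$, see \cite{gpw}. We refer to \cite{alw} for its relation with the Gromov-Hausdorff-Prokhorov (GHP) topology.

Let $(V_n)$ be random profiles, and let $T_n$ be uniform on $\T(V_n)$ given $V_n$. Let $a_n\to\infty$ be deterministic, with $a_n/N\to0$ in probability. We consider two assumptions.
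\begin{itemize}
\item[(A)] $T_n/a_n$ converges in distribution, for the GP topology, to a random rooted real tree $\ct$ with a probability measure.
\item[(A$'$)] In addition, $\ct$ is compact, its measure has full support, and the convergence holds for the GHP topology.
\end{itemize}
Let $\Gamma_\delta(x)$ be the number of ancestors $w$ of $x$ in $T_n$ with $N_w(T_n)\le\delta N$. If $\Gamma_\delta(x)\ge k$, then the ball of radius $k$ around $x$ has mass at most $\delta$. Under (A), the mass of the ball of radius $\varepsilon a_n$ around $X$ is bounded away from $0$ in probability. Under (A$'$), so is the smallest mass of such a ball, see \cite{gpw,alw}. Therefore, under (A), the sequence $h_{T_n}(X)/a_n$ is tight and, for every $\varepsilon>0$:
\begin{equation}\label{eq:small}
\lim_{\delta\to0}\limsup_{n\to\infty}\P\bigl(\Gamma_\delta(X)\ge\varepsilon a_n\bigr)=0.
\end{equation}
Under (A$'$), this also holds for $\max_x\Gamma_\delta(x)$.

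\section{Statement of the main results}
\label{sec:result}

For an internal vertex $v$ with parent $v^-$ in $C$, we set $\zeta_v=N_v(C)(E_v-E_{v^-})$, where $E_{v^-}=0$ if $v$ is the root of $C$.

\begin{theo}\label{theo:exact}
Let $V$ be any profile and let $T$ be uniform on $\T(V)$.
\begin{enumerate}
\item[(i)] The tree $C$ is uniform on $\T(V)$, and so is $T^u$ for each leaf $u$.
\item[(ii)] Given $C$, all the variables $c_v$ and $\zeta_v$ are independent, $c_v$ is uniform among the strict descendants of $v$ in $C$, and $\zeta_v$ is exponential with rate $1$.
\item[(iii)] The tree $T$ is a function of $C$ and of the scars.
\end{enumerate}
\end{theo}

The scars play the role of the marks used in \cite{bw,adg} to invert the cut-tree transform.

To recover the case of $\mathbf p$-trees, fix the set of internal vertices and let their degrees tend to infinity in the proportions $(p_v)$. The restriction of $T$ to these vertices converges to a $\mathbf p$-tree. With probability tending to $1$, all the scars are leaves, and then $C$ and $K$ agree on the internal vertices. So the cut-tree of a $\mathbf p$-tree is a $\mathbf p$-tree, as proved in \cite{bw}.

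The next result compares $K$ and $C$ in general. For an integer $\kappa\ge1$, we introduce a truncated variance:
\[
M_\kappa=\frac1N\sum_{v\in V}\varphi_\kappa(d_v),\quad\text{with}\quad\varphi_\kappa(d)=(d-1)_+\min(d-1,\kappa).
\]

\begin{theo}\label{theo:bound}
For any profile and any $x\in V$, we have $\Anc_K(x)\subset\Anc_C(x)$. The number $D(x)=h_C(x)-h_K(x)$ of lost ancestors satisfies:
\begin{equation}\label{eq:D1}
\E[D(x)]\le\E\Bigl[\sum_{w\in\Anc_T(x)}\frac{d_T(w,x)^2}{N_w(T)}\Bigr],
\end{equation}
and, for every $\kappa$ such that $M_\kappa\ge1$:
\begin{equation}\label{eq:D2}
\E[D(x)]\le c_0\bigl(\eta\,M_\kappa^{-1/3}+\kappa^{12}\bigr).
\end{equation}
\end{theo}

In particular, $\Hm(K)$ is always stochastically smaller than $\Hm(T)$.

In the corollaries, $T_n$ is a Galton-Watson tree with offspring variable $\xi$, $\E[\xi]=1$, conditioned to have $n$ vertices, and $n$ ranges over the possible sizes. After a uniform labelling of its vertices, it is uniform given its profile.

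\begin{cor}\label{cor:gw}
Assume only that $\E[\xi^2]=+\infty$. Let $R_n$ have conditional law \eqref{eq:Q} given the degrees of $T_n$. Then $\tilde X_n$, $H_n$ and $R_n$ can be coupled so that $\tilde X_n\le H_n$ and, in probability:
\[
\frac{\tilde X_n}{H_n}\longrightarrow1\quad\text{and}\quad\frac{\tilde X_n}{nR_n}\longrightarrow1.
\]
Suppose further that $k^2\P(\xi=k)$ is slowly varying. Choose $u_n$ with $n\P(\xi>u_n)\to1$ and set $\beta_n=n\E[\xi;\,\xi>u_n]$. Then $\beta_n\tilde X_n/n$ converges in distribution to the density $y\mathrm e^{-y}$ on $(0,+\infty)$.
\end{cor}

In the next two corollaries, $\xi$ is aperiodic and in the domain of attraction of a stable law of index $\alpha\in(1,2]$, with norming sequence $(b_n)$.

\begin{cor}\label{cor:rate}
If $U$ is a uniform vertex, then $\E[D(U)]=O\bigl(\sum_{k\le n}k\,b_k^{-3}\bigr)$. This is bounded if $\alpha<3/2$.
\end{cor}

We now turn to scaling limits.

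\begin{theo}\label{theo:limit}
Assume {\rm(A)}, respectively {\rm(A$'$)}. The following convergences hold in distribution for the GP topology, respectively the GHP topology.
\begin{enumerate}
\item[(i)] If $a_n^2/N\to0$ in probability, then $K_n/a_n\to\ct$.
\item[(ii)] If no vertex has exactly one child, then $K'_n/(\rho_na_n)\to\ct$, where $\rho_n=(L-1)/N\in[1/2,1]$.
\end{enumerate}
\end{theo}

By Duquesne's theorem \cite{du}, (A$'$) holds for our Galton-Watson trees with $a_n=n/b_n$, and $\ct$ is a multiple of the stable tree.

\begin{cor}\label{cor:ghp}
Let $\rho=\sigma^2/(1+\sigma^2)$ if $\xi$ has finite variance $\sigma^2$, and $\rho=1$ otherwise. Then $K_n/(\rho a_n)$ converges in distribution to $\ct$ for the GHP topology.
\end{cor}

The factor $\rho$ was found in \cite{di}. It shows that $K$ and $C$ are not asymptotically equal when the variance is finite.

\section{Proof of the main results}
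\label{sec:proof}

\subsection{A bijection, and proof of Theorem \ref{theo:exact}}

Given $\bt$ and a slot $(v,j)$, let $\hat\bt\in\T(V)$ be the tree with root $v$ whose successive sub-trees are the fragments $\bt^1,\ldots,\bt^{d_v}$. Let $c$ be the scar.

\begin{lem}\label{lem:bij}
The map $(\bt,(v,j))\mapsto(\hat\bt,c)$ is a bijection from the pairs made of a tree of $\T(V)$ and a slot onto the pairs made of a tree of $\T(V)$ and one of its non-root vertices.
\end{lem}

\begin{proof}
We describe the inverse. Let $v$ be the root of $\hat\bt$, let $\bt^1,\ldots,\bt^{d_v}$ be the sub-trees above it, and let $j$ be the index such that $c\in\bt^j$. In $\bt^j$, put $v$ at the place of $c$. Fill the slot $(v,j)$ with the sub-tree of $\bt^j$ rooted at $c$, and the slot $(v,i)$ with $\bt^i$ for $i\ne j$. This gives a tree of $\T(V)$ and a slot $(v,j)$, and the two operations undo each other.
\end{proof}

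For binary trees, this inverse is a step of R\'emy's algorithm \cite{re}, with a whole tree grafted in place of a leaf.

\begin{proof}[Proof of Theorem \ref{theo:exact}]
The first slot to ring is uniform, its ringing time is exponential with rate $N$, and the residual clocks of the other slots are exponential with rate $1$. All these variables and $T$ are independent. By Lemma \ref{lem:bij}, $\hat T$ is uniform and, given $\hat T$, the scar is uniform among its non-root vertices. We deduce the following property.
\begin{itemize}
\item[(S)] The removed vertex $v$ and the vertex sets of the fragments are distributed as the root of a uniform tree and the vertex sets of the sub-trees above it. Given them, the fragments are uniform trees, the scar is uniform on $V\setminus\{v\}$, $\zeta_v$ and the residual clocks are exponential with rate $1$, and all of these are independent.
\end{itemize}
Now argue by induction on $N$. Applying the construction to a fragment replaces a uniform tree by a uniform tree, independently of the other fragments and of $(c_v,\zeta_v)$. This gives (i) and (ii). For (iii), recover the fragments by induction and apply the inverse bijection.
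\end{proof}

\subsection{Counting the lost ancestors}

A splice does not affect a path which avoids the removed vertex. So if $v\in\Anc_K(x)$, then by \eqref{eq:record} the path from $v$ to $x$ lies in one fragment until $v$ is removed. This proves that $\Anc_K(x)\subset\Anc_C(x)$. The distance between $x$ and $y$ in a rooted tree is the size of the symmetric difference of $\Anc(x)\cup\{x\}$ and $\Anc(y)\cup\{y\}$. Hence:
\begin{equation}\label{eq:dist}
|d_K(x,y)-d_C(x,y)|\le D(x)+D(y).
\end{equation}

Fix $x$ and write $H=h_C(x)$. Let $v_0,\ldots,v_H=x$ be the branch from the root of $C$ to $x$. Let $F_0=T,F_1,\ldots,F_H$ be the successive fragments containing $x$. The vertex set $V_i$ of $F_i$ is that of $C_{v_i}$, and we set $N_i=|V_i|-1$. We say that the index $i<H$ is \emph{lost} if $v_i\notin\Anc_K(x)$. Let $\cg_i$ be the $\sigma$-field generated by $(V_0,v_0,\ldots,v_{j-1},V_j)$, with $j=i\wedge H$.

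\begin{prop}\label{prop:lost}
On $\{H\ge i\}$, we have:
\[
\P(i<H,\ i\text{ is lost}\mid\cg_i)\le\E\Bigl[1\wedge\Bigl((H-i+1)\sum_{j<i}\frac1{N_j}\Bigr)\Bigm|\cg_i\Bigr].
\]
\end{prop}

\begin{proof}
We may assume that $N_i\ge1$. We apply (S) $i$ times. Given $\cg_i$, the tree $F_i$ is uniform on $\T(V_i)$, its residual clocks are exponential with rate $1$, each scar $c_{v_j}$ with $j<i$ is uniform on $V_j\setminus\{v_j\}$, and all of these are independent. The vertex $v_i$ is a function of the residual clocks.

Consider the path from $x$ to $v_i$ in $F_i$. Each of its edges is an edge of $T$, unless its child endpoint is one of these scars. If all its edges are edges of $T$, it is the path from $x$ to $v_i$ in $T$. As $v_i$ has the smallest clock in $V_i$, the index $i$ is then not lost. By a union bound, the conditional probability that $i$ is lost, given also $F_i$ and $v_i$, is at most:
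\[
1\wedge\Bigl(d_{F_i}(x,v_i)\sum_{j<i}\frac1{N_j}\Bigr).
\]
Given $\cg_i$, Lemma \ref{lem:swap} shows that $d_{F_i}(x,v_i)$ is stochastically smaller than $h_{F_i}(x)+1$. By Theorem \ref{theo:exact} applied to $V_i$, the latter is distributed as $H-i+1$.
\end{proof}

On the event $\{H\ge i,\,N_i>m\}\in\cg_i$, we have $(H-i+1)\sum_{j<i}N_j^{-1}\le H^2/m$. The index $0$ is never lost. Summing over $i$, we get for $m>0$ and $1\le k\le\infty$:
\begin{equation}\label{eq:big}
\E\bigl[\#\{i\le k:\ i\text{ is lost},\ N_i>m\}\bigr]\le\E\Bigl[(H\wedge k)\Bigl(1\wedge\frac{H^2}m\Bigr)\Bigr].
\end{equation}

\subsection{Proof of Theorem \ref{theo:bound}}

The inclusion has been proved above. Proposition \ref{prop:lost} gives:
\[
\E[D(x)]\le\E\Bigl[\sum_{j<H}\frac1{N_j}\sum_{i=j+1}^H(H-i+1)\Bigr]\le\E\Bigl[\sum_{j<H}\frac{(H-j)^2}{N_j}\Bigr].
\]
This is \eqref{eq:D1}, because $C$ is distributed as $T$.

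We turn to \eqref{eq:D2}. Write $M=M_\kappa$ and let $m>0$. By \eqref{eq:big} and Lemmas \ref{lem:swap} and \ref{lem:leaf}, the mean number of lost indices with $N_i>m$ is at most $c_0\eta^3/m$.

If there is an $i\le H$ with $N_i\le m$, let $\tau$ be the first one. There remain $H-\tau$ indices. Given $\cg_\tau$, this number is distributed as the height of $x$ in a uniform tree on $V_\tau$, so its mean is at most $\eta(V_\tau)$. Say that $V_\tau$ is \emph{good} if $s(V_\tau)^2\ge MN_\tau/2$. By Lemma \ref{lem:leaf} (iii), $\eta(V_\tau)\le12\sqrt{m/M}$ in that case, and $\eta(V_\tau)\le N_\tau$ in all cases. Therefore:
\begin{equation}\label{eq:three}
\E[D(x)]\le c_0\frac{\eta^3}m+12\sqrt{\frac mM}+\E[N_\tau;\ \tau\text{ exists and }V_\tau\text{ is not good}].
\end{equation}

To bound the last term, set $g(d)=\varphi_\kappa(d)-\kappa(d-1)$. This function takes its values in $[-\kappa^2/4,\kappa]$, an interval of length at most $2\kappa^2$. For any profile $W$ we have $\sum_W(d_v-1)=-1$, and so $\sum_W\varphi_\kappa(d_v)=\sum_Wg(d_v)-\kappa$. We deduce that:
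\[
\sum_{V\setminus\{x\}}g(d_v)\ge NM\quad\text{and}\quad s(V_\tau)^2\ge\sum_{V_\tau\setminus\{x\}}g(d_v)-2\kappa^2.
\]
Suppose that $V_\tau$ is not good and that $N_\tau=\ell\ge8\kappa^2$. As $M\ge1$, the sum of $g(d_v)$ over $V_\tau\setminus\{x\}$ is then at most $\ell M-\ell/4$.

Now $V_\tau$ is the vertex set of a sub-tree of the uniform tree $C$. It is thus one of the at most $\ell+1$ arcs with $\ell+1$ elements which contain $x$ in a uniform cyclic order. Each of these arcs, with $x$ removed, is a uniform subset of $V\setminus\{x\}$ of size $\ell$. Hoeffding's inequality for sampling without replacement \cite{ho} bounds the last term of \eqref{eq:three} by:
\[
8\kappa^2+\sum_{\ell\ge1}\ell(\ell+1)\exp\Bigl(-\frac{\ell}{32\kappa^4}\Bigr)\le c_0\kappa^{12}.
\]
We conclude by taking $m=\eta^2M^{1/3}$. \qed

\subsection{Proof of Corollaries \ref{cor:gw} and \ref{cor:rate}}

\begin{proof}[Proof of Corollary \ref{cor:gw}]
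For every critical offspring distribution, the proportion of vertices of $T_n$ with $k$ children converges in probability to $\P(\xi=k)$, see \cite[Theorem 7.11]{j12}. Since $g$ is bounded, $M_\kappa$ converges in probability to $\E[g(\xi)]=\E[\varphi_\kappa(\xi)]$, which tends to infinity with $\kappa$. Since $\E[\xi]=1$, we also get $\max_vd_v/n\to0$ in probability. By Lemma \ref{lem:leaf} (i), $H_n$ and $\eta$ then tend to infinity in probability.

Given the profile, choose a leaf $u$. Thanks to \eqref{eq:root} and Theorem \ref{theo:exact}, we may take $\tilde X_n=h_K(u)$ and $H_n=h_C(u)$. Apply \eqref{eq:D2} conditionally on the profile, and let $n$ and then $\kappa$ tend to infinity. We obtain $(H_n-\tilde X_n)/\eta\to0$ in probability. The conditional probability that $H_n<\varepsilon\eta$ is at most $\varepsilon+1/\eta$, so $\tilde X_n/H_n\to1$. Lemma \ref{lem:leaf} (ii) and Chebyshev's inequality give $nR_n/H_n\to1$.

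In the Cauchy case we use a result of Kortchemski and Richier \cite{kr}. The multiset of degrees of $T_n$ is within $o(1)$, in total variation, of the multiset made of independent copies $\xi_1,\ldots,\xi_{n-1}$ of $\xi$ and of $n-1-\sum_i\xi_i$. This last term is equivalent to $\beta_n$ in probability, and $u_n=o(\beta_n)$. Its factor in $Q(y/\beta_n)$ thus tends to $(1+y)\mathrm e^{-y}$. The product of the other factors lies between $1-y^2\beta_n^{-2}\sum_i\xi_i^2$ and $1$. As the tail of $\xi^2$ is regularly varying with index $-1/2$, the sequence $u_n^{-2}\sum_i\xi_i^2$ is tight. Hence $\P(\beta_nR_n>y)\to(1+y)\mathrm e^{-y}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rate}]
Averaging \eqref{eq:D1} over $x$ gives:
\[
\E[D(U)]\le\frac1n\E\Bigl[\sum_w\Hm\bigl((T_n)_w\bigr)^2\Bigr].
\]
Let $\Sigma_k$ be a sum of $k$ independent copies of $\xi$. By the cycle lemma, the right-hand side equals:
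\[
\sum_{k\le n}\frac{\P(\Sigma_k=k-1)\,\P(\Sigma_{n-k}=n-k)}{k\,\P(\Sigma_n=n-1)}\,\E\bigl[\Hm(T_k)^2\bigr].
\]
By \cite{k17}, the variables $b_k\Hm(T_k)/k$ have uniformly bounded moments. With the local limit theorem, and the convention $b_0=1$, the sum is therefore of order at most $\sum_{k\le n}k\,b_k^{-3}\,b_n/b_{n-k}$. For $k\le n/2$, the ratio $b_n/b_{n-k}$ is bounded. For $k>n/2$, the term $kb_k^{-3}$ is of order $nb_n^{-3}$, and $\sum_{j<n/2}b_n/b_j=O(n)$ because $(b_n)$ is regularly varying with index $1/\alpha<1$. The result follows.
\end{proof}

\subsection{Late cuts and tightness}

We now work in the setting of Section \ref{sec:conv}, and we often omit the index $n$. By Theorem \ref{theo:exact}, the properties of $T_n$ listed there also hold for $C$. For $A>0$, we set:
\[
t=Aa_n/N.
\]
To treat $K$ and $K'$ together, let $K^r$ be the vertex cut-tree built from independent clocks $E^r_v$ with rates $r_v\in[d_v/2,d_v]$, which depend only on the profile. Let $\Lambda_t(x)$ be the number of $v\in\Anc_C(x)$ with $E_v>t$, and $\Lambda^r_t(x)$ the number of $v\in\Anc_{K^r}(x)$ with $E^r_v>t$.

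\begin{lem}\label{lem:late}
Under {\rm(A)}, for every $\varepsilon>0$, we have:
\[
\lim_{A\to\infty}\limsup_{n\to\infty}\P\bigl(\Lambda_t(X)\ge\varepsilon a_n\bigr)=0,
\]
and likewise for $\Lambda^r_t(X)$. Under {\rm(A$'$)}, the same holds for $\max_x\Lambda_t(x)$ and $\max_x\Lambda_t^r(x)$.
\end{lem}

\begin{proof}
Let $B$ be the event that some $v$ satisfies $N_v(C)>\delta N$ and $E_v>t$. For such a $v$, the vertex $X$ falls in $C_v$ with probability at least $\delta$. When it does, the sum of the $\zeta_w$ over $X$ and its ancestors exceeds $\delta Nt=\delta Aa_n$. By Theorem \ref{theo:exact} (ii), we get:
\[
\delta\,\P(B)\le\E\Bigl[1\wedge\frac{h_C(X)+1}{\delta Aa_n}\Bigr].
\]
For fixed $\delta$, this vanishes as $n$ and then $A$ tend to infinity. Outside $B$, every ancestor counted by $\Lambda_t(x)$ has at most $\delta N$ descendants. The claims on $\Lambda_t$ now follow from \eqref{eq:small} and its uniform version.

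For $\Lambda^r_t$, we couple the clocks by thinning. Select each internal vertex independently with probability $d_v/(2r_v)\ge1/2$. Set $2E_v=E^r_v$ if $v$ is selected. Otherwise, let $2E_v$ be $E_v^r$ plus an independent exponential variable of rate $d_v/2$. The $E_v$ are then independent with rates $d_v$, and we draw the clocks of the slots conditionally on them. By \eqref{eq:record}, a selected ancestor of $x$ in $K^r$ is an ancestor of $x$ in $K$, hence in $C$.

Let $x$ be either $X$ or a vertex maximizing $\Lambda^r_t$. In both cases $x$ is chosen independently of the selection. Given $\Lambda_t^r(x)\ge\varepsilon a_n$, we thus have $\Lambda_{t/2}(x)\ge\varepsilon a_n/4$ with probability tending to $1$. This reduces the claims on $\Lambda^r_t$ to those on $\Lambda_t$.
\end{proof}

\begin{prop}\label{prop:tight}
Assume {\rm(A$'$)}. Let $\rho_n$ be a function of the profile, bounded below by a positive constant. If $K^r_n/(\rho_na_n)$ converges in distribution to $\ct$ for the GP topology, then it does so for the GHP topology.
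\end{prop}

\begin{proof}
We first show that sub-trees of small mass have small height. For every $\varepsilon>0$:
\begin{equation}\label{eq:thin}
\lim_{\delta\to0}\limsup_{n\to\infty}\P\bigl(\exists w:\ \bm(K^r_w)\le\delta,\ \Hm(K^r_w)\ge2\varepsilon a_n\bigr)=0.
\end{equation}
The vertex sets of the $K^r_w$ are the components which appear when the vertices of $T$ are deleted in the order of their clocks. Consider the maximal components $G$ among those of mass at most $\delta<1$. They are disjoint, so $\sum_G\bm(G)^2\le\delta$. Each of them is recognized as such when it appears, and at that time none of its clocks has rung. Let $Z_G$ be the number of its vertices with clock at most $t$. Given the past at that time, $Z_G$ is a sum of independent Bernoulli variables with total mean at most $Nt\,\bm(G)$. Therefore:
\[
\E\Bigl[\sum_GZ_G(Z_G-1)\Bigr]\le\delta A^2a_n^2.
\]
Every sub-tree of mass at most $\delta$ has height at most $\max_GZ_G+\max_x\Lambda^r_t(x)$. Choosing $A$ large by Lemma \ref{lem:late}, and then $\delta$ small, gives \eqref{eq:thin}.

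From now on, distances are divided by $\rho_na_n$. Fix $\varepsilon>0$. Each of the following three properties holds with probability at least $1-\varepsilon$ for large $n$.

First, for $\delta$ small, every vertex is within $\varepsilon$ of a vertex $w$ with $\bm(K^r_w)>\delta$. This follows from \eqref{eq:thin}.

Second, for $k$ large, all these $w$ lie in the tree $\mathcal R_k$ spanned by the root and $X_1,\ldots,X_k$. Indeed, there are at most $1/\delta$ minimal sub-trees of mass larger than $\delta$, and each is missed by the sample with probability at most $(1-\delta)^k$.

Third, for $k'$ large, every point of $\mathcal R_k$ is within $\varepsilon$ of $\{X_1,\ldots,X_{k'}\}$. Indeed, viewing edges as segments, the largest such distance is a continuous function of the distances between the root and the sample. Its counterpart in $\ct$ tends to $0$ as $k'\to\infty$, since $\ct$ is compact with full support.

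So $\{X_1,\ldots,X_{k'}\}$ is a $2\varepsilon$-net with probability at least $1-3\varepsilon$. It defines a partition into at most $k'$ cells of diameter at most $4\varepsilon$. For $k''$ large, uniformly in $n$, the empirical measure of $X_1,\ldots,X_{k''}$ approximates $\bm$ on these cells. Hence the root and this sample, with the empirical measure, approximate the tree in GHP distance, in probability, as $n$ and then $k''$ tend to infinity. The same holds for $\ct$, and these finite spaces converge in distribution by assumption. This proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{theo:limit} (i) and of Corollary \ref{cor:ghp}}

Write $H=h_C(X)$. Apply \eqref{eq:big} with $m=\delta N$ and $k=\lceil Aa_n\rceil$, conditionally on the profile and on $X$. Since $H/a_n$ is tight, $H^2/N\to0$ in probability. The right-hand side of \eqref{eq:big} is thus $o(a_n)$, for fixed $A$ and $\delta$. On $\{H\le k\}$, the other lost indices have $N_i\le\delta N$, and their number is controlled by \eqref{eq:small}. Letting $A\to\infty$ and $\delta\to0$, we get $D(X)/a_n\to0$ in probability.

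By \eqref{eq:dist}, the rescaled distances between the root and a sample have the same limits in $K$ and in $C$. As $C$ is distributed as $T$, we get the GP convergence. Under (A$'$), Proposition \ref{prop:tight} gives the GHP convergence. This proves (i).

In Corollary \ref{cor:ghp}, if the variance is infinite, then $a_n^2/n=n/b_n^2\to0$ and (i) applies. If it is finite, \cite[Theorem 1.4]{di} states that $(\sigma+1/\sigma)n^{-1/2}K_n$ and $\sigma n^{-1/2}T_n$ have the same GP limit in distribution. We conclude with Proposition \ref{prop:tight}. \qed

\medskip
Both coordinates in the joint convergences of \cite[Theorems 1.3 and 1.4]{di} thus converge for the GHP topology, to spaces with full support. These joint convergences therefore hold for that topology too.

\subsection{Proof of Theorem \ref{theo:limit} (ii)}

Here we couple the two procedures only on a finite set of vertices. For internal vertices $x,y$, let $S(x,y)$ be the first time at which they are not in a common fragment of the splicing procedure, with $S(x,x)=E_x$. Let $S'(x,y)$ be the smallest clock $E'_v$ on the path from $x$ to $y$ in $T$.

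\begin{lem}\label{lem:sample}
Fix a tree with no vertex having exactly one child, internal vertices $x_1,\ldots,x_k$, and $t>0$. The clocks can be coupled so that, with probability at least $1-4k^2t$, we have $S(x_i,x_j)\wedge t=S'(x_i,x_j)\wedge t$ for all $i,j$.
\end{lem}

\begin{proof}
Let $\mathcal R$ be the tree spanned by the root and the $x_i$. Distinguish one slot of each internal vertex, occupied by a vertex of $\mathcal R$ whenever possible. Let $E'_v$ be the smallest clock of the other slots of $v$. Call \emph{special} the distinguished slots of the $x_i$, and the slots leading from a branching point of $\mathcal R$ to its children in $\mathcal R$. There are at most $3k$ of them. Outside an event of probability at most $3kt$, none rings before $t$.

Let $x,y$ be two of the $x_i$. Let $\mathcal A$ be the set of all slots of the vertices of the path from $x$ to $y$, except those used by the path at a vertex other than the most recent common ancestor of $x$ and $y$. A splice at one of the excepted slots shortens the path and keeps $x$ and $y$ together. So $S(x,y)$ is the time of the first splice at a slot of $\mathcal A$. On the other hand, $S'(x,y)$ is the smallest clock in the set $\mathcal A'$ of non-distinguished slots of the vertices of the path. The sets $\mathcal A$ and $\mathcal A'$ differ only by special slots.

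Outside the event above, we thus have $S(x,y)\wedge t\ge S'(x,y)\wedge t$. Equality holds unless the distinguished slot of the vertex which realizes $S'(x,y)$ rings before $t$. This has probability at most $t$, because the clocks of the distinguished slots are independent of $(E'_v)$. It remains to sum over the pairs.
\end{proof}

Let $J(x,y)$ be the number of common ancestors of $x$ and $y$ in $C$, where a vertex now counts as its own ancestor. Then $h_C(x)=J(x,x)-1$ and $d_C(x,y)=J(x,x)+J(y,y)-2J(x,y)$. Let $J_t(x,y)$ count those with clock at most $t$. Define $J'$ and $J'_t$ similarly from $K'$. By Lemma \ref{lem:late}, the GP convergence will follow if, for fixed $A$ and $k$, the Prokhorov distance between the laws of
\begin{equation}\label{eq:two}
\bigl(J_t(X_i,X_j)/a_n\bigr)_{i,j\le k}\quad\text{and}\quad\bigl(J'_t(X_i,X_j)/(\rho_na_n)\bigr)_{i,j\le k}
\end{equation}
tends to $0$.

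As in \cite{bm}, we replace the numbers of cuts by their compensators. Let $\bm'=(L-1)^{-1}\sum_v(d_v-1)_+\delta_v$. The variable $J'_t(x,y)$ counts the cuts in the component of $x$ up to time $S'(x,y)\wedge t$. At time $s$, they occur at rate $(L-1)\bm'(\{z:S'(x,z)>s\})$. The difference between $J_t'(x,y)$ and its compensator has second moment at most $Nt=Aa_n$. Hence $J'_t(x,y)/(\rho_na_n)$ is within $o(1)$ in $L^2$ of:
\[
I'(x,y)=\frac N{a_n}\sum_z\bm'(z)\,\bigl(S'(x,z)\wedge S'(x,y)\wedge t\bigr).
\]

Similarly, a fragment $F$ is spliced at rate $N\bm(F)$. If $F$ has $\ell$ edges and $\lambda$ leaves, then $\bm(F)=\ell/N$ and $\bm'(F)=(\lambda-1)/(L-1)$. The fragments have the vertex sets of the sub-trees of $C$, so they are arcs of a uniform cyclic order. By Hoeffding's inequality and a union bound over the arcs, with probability tending to $1$ they all satisfy $|\lambda-(\ell+1)L/(N+1)|\le N^{2/3}$. As $L\ge N/2$, we get $\max_F|\bm(F)-\bm'(F)|\to0$ in probability. So $J_t(x,y)/a_n$ is within $o(1)$ in probability of the quantity $I(x,y)$ defined as $I'(x,y)$ with $S$ in place of $S'$.

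Finally, let $Y_1,\ldots,Y_q$ be an independent sample from $\bm'$. Replacing $\bm'$ by its empirical measure changes $I$ and $I'$ by at most $A/\sqrt q$ in $L^2$. Apply Lemma \ref{lem:sample} to $X_1,\ldots,X_k,Y_1,\ldots,Y_q$, conditionally on these vertices and on $T$. Since $t\to0$ in probability, the empirical versions of $I(X_i,X_j)$ and $I'(X_i,X_j)$ all coincide with probability tending to $1$. Letting $n$ and then $q$ tend to infinity proves the claim about \eqref{eq:two}, and with it the GP convergence. Under (A$'$), Proposition \ref{prop:tight} gives the GHP convergence. \qed

\end{document}
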